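# A short proof of the strong spherical maximal theorem by complex Gaussians

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem, due to Chen and independently to J. B. Lee, S. Lee and J. Oh, that the strong spherical maximal operator is bounded on $L^p(\mathbb R^n)$ for $n\ge4$ and $p>(n+1)/(n-1)$. We dominate the operator by an integral of maximal operators with complex Gaussian kernels. The modulus of the resulting $TT^*$ kernel is exactly a real Gaussian, which lets us treat all radii at once. No oscillatory integral estimates, frequency cutoffs or local-to-global argument are needed.

## 1. Introduction

Let $\sigma$ be normalized surface measure on $S^{n-1}$. For $r\in(0,\infty)^n$ write $\delta_ru=(r_1u_1,\dots,r_nu_n)$ and
$$
A_rf(x)=\int_{S^{n-1}}f(x-\delta_r\omega)\,d\sigma(\omega),\qquad
M_{\rm st}f(x)=\sup_{r\in(0,\infty)^n}|A_rf(x)|.
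$$

**Theorem.** *Let $n\ge4$ and $\frac{n+1}{n-1}<p\le\infty$. Then $\|M_{\rm st}f\|_p\le C_{n,p}\|f\|_p$ for every $f\in C_c(\mathbb R^n)$.*

**Previous results.** The operator $M_{\rm st}$ is the multiparameter version of Stein's spherical maximal operator [9]. For $n\ge3$, J. Lee, S. Lee and S. Oh [5] proved that it is bounded for $p>2(n+1)/(n-1)$. Hickman and Zahl [4] improved this to $p>2$, showed that boundedness fails for $p\le(n+1)/(n-1)$, and conjectured the theorem. To my knowledge there are two proofs of it, both from 2026.

* Chen [2] decomposes $\sigma$ dyadically and into patches, restricts to $r\in[1,2]^n$, slices, and changes variables. He bounds a $TT^*$ kernel by van der Corput's lemma. He then reaches arbitrary radii through a low, middle and high frequency decomposition in every coordinate and an induction on the dimension.
* J. B. Lee, S. Lee and J. Oh [6] use graph patches, frequency localization, stationary phase, scalar Fourier inversion and $TT^*$, again for $r\in[1,2]^n$. They then transfer the frequency decay to every coordinate and pass to arbitrary radii. Their paper also treats $n=3$, $\ell^r$ spheres and $L^p$-improving bounds, which are not considered here.

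**What is new.** The contribution of this note is a simpler proof. Both earlier proofs consist of a local oscillatory integral estimate followed by a separate passage to all radii. We replace these by one explicit Gaussian computation, identity (4), and one application of Plancherel's theorem. The identity holds for every pair of radii, however different in size. It compares the $TT^*$ kernel directly with that of the classical strong maximal function.

**Borrowed ideas.** Fourier inversion in $|u|^2$ and the final interpolation follow [2]. Both [2] and [6] use $TT^*$ in $n-1$ variables and orthogonality in the remaining one. Writing a sphere as a superposition of complex Gaussians is familiar from the circle method; see [7]. Lemma 2 is a scale-invariant relative of Carleson's Schrödinger maximal estimate [1], whose multiparameter form was studied by Sjölin and Soria [8]. Its proof uses the Kolmogorov–Seliverstov–Plessner method of linearization and $TT^*$. Subtracting a bump of equal mass to obtain a square function, as in Lemma 3, is classical; see [10]. No result from these papers is used below.

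## 2. Notation and standard facts

We write $\hat h(\xi)=\int e^{-2\pi ix\cdot\xi}h(x)\,dx$. For a function $h$ on $\mathbb R^m$ and $r\in(0,\infty)^m$, put $h_r(x)=(r_1\cdots r_m)^{-1}h(\delta_r^{-1}x)$. Constants implied by $\lesssim$ depend only on the dimension and the Lebesgue exponents.

For $\tau\in\mathbb R$ let
$$
z=1+i\tau,\qquad \lambda=|z|\ge1 .
$$
On $\mathbb R$ define $g(x)=e^{-\pi x^2}$ and $k(x)=e^{-\pi zx^2}$. In any dimension $m$, denote their tensor powers by
$$
G(x)=e^{-\pi|x|^2},\qquad K(x)=K^\tau(x)=e^{-\pi z|x|^2}.
$$
Thus $K_r=k_{r_1}\otimes\dots\otimes k_{r_m}$ and $|K_r|=G_r$.

Besides Fourier inversion and Plancherel's theorem, we use three textbook facts.

**(F1)** If $\operatorname{Re}w>0$, the Fourier transform of $e^{-\pi wx^2}$ on $\mathbb R$ is $w^{-1/2}e^{-\pi\xi^2/w}$. In particular, $g_a*g_b=g_{\sqrt{a^2+b^2}}$.

**(F2)** The operator $\mathcal Gf=\sup_{r\in(0,\infty)^m}G_r*|f|$ is bounded on $L^q(\mathbb R^m)$ for $1<q<\infty$. Indeed, it is dominated by the composition of the one-dimensional Hardy–Littlewood maximal operators in the $m$ coordinates [3, §2.1].

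**(F3)** (Marcinkiewicz; [3, Theorem 1.3.2].) Let $1<q<p<2$ and $\frac1p=\frac{1-\theta}q+\frac\theta2$. A sublinear operator with norm at most $B_0$ on $L^q$ and at most $B_1$ on $L^2$ has norm at most $C_{p,q}B_0^{1-\theta}B_1^\theta$ on $L^p$.

The proof is organized around the sublinear operators
$$
V_\tau f(x)=\sup_{r\in(0,\infty)^n}\int_1^2|K^\tau_{tr}*f(x)|\,\frac{dt}t
$$
on $\mathbb R^n$. Since $|K_r|=G_r$ and $\int_1^2dt/t<1$,
$$
V_\tau f\le\mathcal Gf. \tag{1}
$$
As a supremum of continuous functions, $V_\tau f(x)$ is lower semicontinuous in $(\tau,x)$, and hence measurable. The other suprema below are measurable for the same reason.

## 3. From ellipsoids to Gaussians

**Lemma 1.** *If $n\ge3$ and $f\in C_c(\mathbb R^n)$, then for every $x$,*
$$
M_{\rm st}f(x)\lesssim\int_{\mathbb R}V_\tau f(x)\,d\tau. \tag{2}
$$

*Proof.* Fix $x$, $r$ and $t\in[1,2]$. Define
$$
\phi(v)=v^{n/2-1}e^{-\pi v}A_{\sqrt v\,tr}f(x)\quad(v>0),\qquad \phi(v)=0\quad(v\le0).
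$$
This function is integrable, and it is continuous because $n\ge3$. Hence $\sup|\phi|\le\|\hat\phi\|_1$: this is trivial if the right side is infinite, and otherwise follows from Fourier inversion. Polar coordinates with $v=|u|^2$ give
$$
K^\tau_{tr}*f(x)=\int_{\mathbb R^n}e^{-\pi(1+i\tau)|u|^2}f(x-t\delta_ru)\,du=\tfrac12|S^{n-1}|\,\hat\phi(\tau/2).
$$
Therefore
$$
2^{2-n}e^{-\pi}|A_rf(x)|\le|\phi(t^{-2})|\le\|\hat\phi\|_1=\frac1{|S^{n-1}|}\int_{\mathbb R}|K^\tau_{tr}*f(x)|\,d\tau .
$$
Integrate against $dt/t$ over $[1,2]$, interchange the integrals, and take the supremum over $r$. ∎

## 4. The $L^2$ estimate

Throughout this section $\tau$ is fixed. We first gain a factor $\lambda^{-1/4}$ in each variable.

**Lemma 2.** *For $m\ge1$ and $f\in L^2(\mathbb R^m)$, let $Nf=\sup_{r\in(0,\infty)^m}|K_r*f|$. Then*
$$
\|Nf\|_2\lesssim\lambda^{-m/4}\|f\|_2. \tag{3}
$$

*Proof.* Let $a,b>0$ and $\rho=\sqrt{a^2+b^2}$. By (F1), the Fourier transform of $k_a*\overline{k_b}$ is $\lambda^{-1}e^{-\pi w\xi^2}$, where $w=a^2/z+b^2/\bar z$. We have $\operatorname{Re}w=\rho^2/\lambda^2$. By the triangle inequality, $|w|=\varepsilon\rho^2/\lambda$ for some $\varepsilon\in(0,1]$. So $\operatorname{Re}(1/w)=(\varepsilon\rho)^{-2}$, and (F1) gives
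$$
|k_a*\overline{k_b}(x)|=\lambda^{-1}|w|^{-1/2}e^{-\pi x^2/(\varepsilon\rho)^2}
=(\varepsilon/\lambda)^{1/2}g_{\varepsilon\rho}(x). \tag{4}
$$
If $2^{-j-1}<\varepsilon\le2^{-j}$, this is at most $(2/\lambda)^{1/2}2^{-j/2}g_{2^{-j}\rho}(x)$. Since $g_{2^{-j}\rho}=g_{2^{-j}a}*g_{2^{-j}b}$, we get, for all $a,b>0$,
$$
|k_a*\overline{k_b}|\le(2/\lambda)^{1/2}\sum_{j\ge0}2^{-j/2}\,g_{2^{-j}a}*g_{2^{-j}b}.
$$
Multiplying over the coordinates gives, for all $r,s\in(0,\infty)^m$,
$$
|K_r*\overline{K_s}|\le(2/\lambda)^{m/2}\sum_{j\in\mathbb Z_{\ge0}^m}2^{-|j|/2}\,G_{2^{-j}r}*G_{2^{-j}s}, \tag{5}
$$
where $|j|=j_1+\dots+j_m$ and $2^{-j}r=(2^{-j_1}r_1,\dots,2^{-j_m}r_m)$.

Now let $x\mapsto r(x)\in(0,\infty)^m$ be measurable with finitely many values, and set
$$
Tf(x)=K_{r(x)}*f(x),\qquad P_jf(x)=G_{2^{-j}r(x)}*f(x).
$$
Since $|P_jf|\le\mathcal Gf$, (F2) gives $\|P_j^*\|_{2\to2}=\|P_j\|_{2\to2}\lesssim1$. As $K$ and $G$ are even, the kernels of $TT^*$ and $P_jP_j^*$ are
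$$
\big(K_{r(x)}*\overline{K_{r(y)}}\big)(x-y)\qquad\text{and}\qquad\big(G_{2^{-j}r(x)}*G_{2^{-j}r(y)}\big)(x-y).
$$
Fubini's theorem applies here because only finitely many integrable kernels occur in each operator. By (5), for $h\in L^2$,
$$
\|T^*h\|_2^2=\langle TT^*h,h\rangle
\le(2/\lambda)^{m/2}\sum_j2^{-|j|/2}\,\big\|P_j^*|h|\big\|_2^2
\lesssim\lambda^{-m/2}\|h\|_2^2 .
$$
Thus $\|T\|_{2\to2}\lesssim\lambda^{-m/4}$, uniformly in the function $r(\cdot)$.

Taking $r(x)$ to be a maximizer proves (3) for the supremum over any finite set of radii. Since $K_r*f(x)$ is continuous in $r$, the full estimate follows by exhausting the rational radii and using monotone convergence. ∎

The average over $t$ in $V_\tau$ improves the gain in one variable from $\lambda^{-1/4}$ to almost $\lambda^{-1/2}$.

**Lemma 3.** *For $n\ge2$ and $f\in L^2(\mathbb R^n)$,*
$$
\|V_\tau f\|_2\lesssim\lambda^{-(n+1)/4}(1+\log\lambda)^{1/2}\|f\|_2. \tag{6}
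$$

*Proof.* By (1), (F2) and density, we may assume $f\in C_c(\mathbb R^n)$. Write $k=z^{-1/2}g+\psi$. By (F1), with $v=\pi\xi^2$,
$$
|\hat\psi(\xi)|=\lambda^{-1/2}\,|e^{-v/z}-e^{-v}|\le2\lambda^{-1/2}\min\{v,\,1,\,\lambda^2/v\}.
$$
The first bound in the minimum holds because $e^{-\zeta}$ is $1$-Lipschitz on $\operatorname{Re}\zeta\ge0$. The other two hold because both exponentials have modulus at most $e^{-v/\lambda^2}$. Hence, for $\xi\ne0$,
$$
\int_0^\infty|\hat\psi(a\xi)|^2\,\frac{da}a\le\frac2\lambda\int_0^\infty\min\{v,1,\lambda^2/v\}^2\,\frac{dv}v=\frac{2+4\log\lambda}{\lambda}. \tag{7}
$$

Let $*'$ and $N'$ denote convolution and the operator $N$ in the first $n-1$ variables. Let $*_n$ and $\mathcal G_n$ denote convolution and the operator $\mathcal G$ in the last variable. For $r=(r',r_n)$,
$$
K_{tr}*f=z^{-1/2}g_{tr_n}*_n(K_{tr'}*'f)+K_{tr'}*'(\psi_{tr_n}*_nf),
$$
and so
$$
|K_{tr}*f|\le\lambda^{-1/2}\mathcal G_n(N'f)+N'(\psi_{tr_n}*_nf).
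$$
Integrate against $dt/t$ over $[1,2]$. In the last term apply Cauchy–Schwarz, substitute $a=tr_n$, and enlarge the range of $a$ to $(0,\infty)$. The resulting bound does not depend on $r$, so
$$
V_\tau f\le\lambda^{-1/2}\mathcal G_n(N'f)+\Big(\int_0^\infty\big[N'(\psi_a*_nf)\big]^2\,\frac{da}a\Big)^{1/2}.
$$
Lemma 2, applied for each fixed $x_n$, shows that $N'$ has norm $\lesssim\lambda^{-(n-1)/4}$ on $L^2(\mathbb R^n)$. Together with (F2) and Tonelli's theorem, this gives
$$
\|V_\tau f\|_2^2\lesssim\lambda^{-(n-1)/2}\Big(\lambda^{-1}\|f\|_2^2+\int_0^\infty\|\psi_a*_nf\|_2^2\,\frac{da}a\Big).
$$
By Plancherel's theorem and (7), the last integral is at most $\lambda^{-1}(2+4\log\lambda)\|f\|_2^2$. This proves (6). ∎

## 5. Proof of the theorem

Suppose first that $\frac{n+1}{n-1}<p<2$. This range is nonempty because $n\ge4$. For $1<q<p$, define $\theta$ by $\frac1p=\frac{1-\theta}q+\frac\theta2$. As $q\downarrow1$,
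$$
\gamma:=\frac{n+1}4\,\theta\ \longrightarrow\ \frac{n+1}2\Big(1-\frac1p\Big),
$$
and this limit exceeds $1$ exactly when $p>\frac{n+1}{n-1}$. Fix $q$ so that $\gamma>1$.

By (1) and (F2), $V_\tau$ is bounded on $L^q$ uniformly in $\tau$. Interpolating with Lemma 3 by (F3) gives
$$
\|V_\tau f\|_p\lesssim\lambda^{-\gamma}(1+\log\lambda)^{1/2}\|f\|_p,\qquad\lambda=\sqrt{1+\tau^2}.
$$
The right side is integrable in $\tau$. By Lemma 1 and Minkowski's integral inequality,
$$
\|M_{\rm st}f\|_p\lesssim\int_{\mathbb R}\|V_\tau f\|_p\,d\tau\lesssim\|f\|_p .
$$

If $2\le p<\infty$, fix $p_0\in(\frac{n+1}{n-1},2)$. Jensen's inequality gives $(M_{\rm st}f)^{p/p_0}\le M_{\rm st}(|f|^{p/p_0})$. The $L^{p_0}$ bound, applied to $|f|^{p/p_0}\in C_c(\mathbb R^n)$, therefore gives the $L^p$ bound for $f$. The case $p=\infty$ is trivial. ∎
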